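\documentclass[aps,prl,amsmath,amssymb,twocolumn]{revtex4-2}
\usepackage{bm}

\begin{document}

\title{Exact Phase Control and Total Reflection of Chiral Edge Pulses by Non-Linear Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have shown that a chiral edge pulse in a non-linear Floquet lattice can be strongly attenuated by a circulating bulk pulse, depending on their relative phase. We prove that this effect can be made exact and freely programmable. For any non-zero on-site non-linearity, a lattice-periodic resonant drive with bounded hoppings can assign to each of finitely many phases a prescribed outcome: undisturbed passage, complete deflection into the bulk, or any division of the total intensity between the two directions along the edge. This includes total reflection against the chirality of the edge, triggered by an arbitrarily weak bulk pulse, even though either pulse alone reproduces the linear dynamics after every driving step. We also give an explicit kicked drive that switches the transmission between exactly one and exactly zero, and a second one for which the collision is solved in closed form at all phases and intensities. Our results hold for all times, on both the square and the honeycomb lattice.
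\end{abstract}

\maketitle

{\it Introduction.---}
A wave in a chiral edge channel cannot turn around, because the linear spectrum offers no counter-propagating mode. Periodic driving realizes such channels in a particularly simple form \cite{Kitagawa,Rudner}, which has been implemented with coupled waveguides \cite{Photonics} and ultracold atoms \cite{Atoms}. Both platforms are naturally non-linear, and photonic experiments have revealed solitons \cite{Solitons} as well as intensity-induced edge transport \cite{Induced}.

How much of the one-way transport survives when two pulses interact? Michen and Budich \cite{MB} found numerically that a circulating bulk pulse can pass, amplify, or almost entirely deflect an edge pulse, depending on their relative phase. They attributed the deflection to a peak intensity exceeding a threshold. More recent work has addressed inelastic collisions of traveling and stationary edge modes \cite{Johnson} and phase-dependent collisions of pumped solitons \cite{Mao}. An exact single-site solution has been obtained for one edge pulse on its own \cite{Chaurasia}. To our knowledge, however, no exact solution of the collision of Ref.~\cite{MB} is available, and it has remained open which outcomes are possible.

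Here, we show that the collision can divide the total intensity between transmission and reflection in any ratio, or remove it from the edge altogether. A single drive realizes any finite list of such outcomes, and the relative phase selects among them. Approximate suppression over a simulated time window is thereby sharpened to exact suppression for all times, and extended to complete backscattering.

We keep the equation of motion, the collision, and the observable of Ref.~\cite{MB}. Our resource is the time profile of the hoppings, of which resonant driving fixes only the integral. After a general analysis, we state the main theorem for the square lattice, discuss three concrete drives, and turn to the honeycomb lattice. Proofs are completed in the Supplementary Material.

{\it Non-linear Floquet dynamics at resonant driving.---}
We study the lattice equation ($\hbar=1$)
\begin{align}
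i\dot\psi_{\bm r}=\sum_{\bm r'}H_F(\bm r,\bm r',t)\psi_{\bm r'}+\gamma|\psi_{\bm r}|^2\psi_{\bm r}
\label{eq:nls}
\end{align}
with constant $\gamma\neq0$. The period $T$ consists of steps of durations $\tau_j$, not necessarily equal. In step $j$, a set of disjoint links is active with a common hopping $J_j(t)\geq0$. The drive is resonant if $\int J_j\,\mathrm dt\in\pi/2+\pi\mathbb Z$ for every step \cite{MB}.

The amplitudes $(a,b)$ on an active link obey
\begin{align}
i\dot a=Jb+\gamma|a|^2a,\qquad i\dot b=Ja+\gamma|b|^2b .
\label{eq:dimer}
\end{align}
We call their evolution over a step the gate $G$. It is invertible, conserves the intensity $N=|a|^2+|b|^2$, and commutes with global phase rotations and with the exchange $a\leftrightarrow b$. The Bloch vector, defined by $X+iY=2a^*b$ and $Z=|a|^2-|b|^2$, has length $N$ and satisfies
\begin{align}
\dot X=-\gamma YZ,\quad \dot Y=\gamma XZ-2JZ,\quad \dot Z=2JY .
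\label{eq:bloch}
\end{align}
A pulse that is alone on its link is said to {\it hop} if $G$ moves it entirely to the other site, and to {\it stay} if $G$ returns it entirely to its own site. A site without an active link is {\it idle} and acquires the phase factor $e^{-i\gamma|\psi|^2\tau_j}$.

In the linear system, resonance forces every pulse to hop. For $\gamma\neq0$ it imposes no such restriction. Call $(a,b)$ {\it regular} if $a\neq\pm b$. Call two vectors {\it equivalent} if they agree up to a global phase and possibly an exchange.

{\it Lemma.} Let $\gamma\neq0$ and $c,\tau_*>0$. Let $\xi_1,\dots,\xi_m$ and $\xi'_1,\dots,\xi'_m$ be two lists in $\mathbb C^2$, each consisting of regular and pairwise inequivalent vectors, with $|\xi_k|=|\xi_k'|$. Then there is a piecewise constant $J(t)\in\{0,c\}$, of duration $\tau\in\tau_*\mathbb N$ and with $\int J\,\mathrm dt\in\pi/2+2\pi\mathbb Z$, whose gate satisfies $G(\xi_k)=\xi_k'$ for all $k$.

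Thus, any finite table of collision rules on regular states is realized by switching one coupling on and off, provided it respects invertibility, intensity conservation, and the two symmetries.

{\it Square lattice model.---}
We use the link sequence of Ref.~\cite{Rudner} on the half plane $\bm r=(x,y)\in\mathbb Z^2$, $y\geq0$. In steps $j=1,2,3,4$, each site with even $x+y$ is linked to its right, upper, left, and lower neighbor, respectively, if that neighbor exists. For the drives of the Lemma, the linear Floquet operator equals that of the ideal model with winding number $W=1$, including its edge. A pulse starting at $(0,0)$ advances by one site to the right in each of steps 1 and 3 and is idle otherwise. A pulse starting at $(1,0)$ circulates through $(0,0)$, $(0,1)$, and $(1,1)$.

These two orbits share an active link exactly once. We set $t=0$ at the beginning of that step, so that
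\begin{align}
\psi_{\bm r}(0)=e^{i\Delta}\delta_{\bm r,(0,0)}+\sqrt I\,\delta_{\bm r,(1,0)} .
\label{eq:init}
\end{align}
Reference~\cite{MB} considers $I=1$. The flux from $\bm r$ to $\bm r'$ through an active link is $-2J\,\mathrm{Im}(\psi^*_{\bm r}\psi_{\bm r'})$. We denote by $\phi_{\rm T}$ the flux from $(3,0)$ to $(4,0)$ and by $\phi_{\rm R}$ that from $(-2,0)$ to $(-3,0)$, both integrated over $0\leq t<\infty$. For the solutions below, more distant edge links give the same values.

{\it Theorem.} Fix $\gamma\neq0$, $c>0$, $I>0$, and phases $\Delta_1,\dots,\Delta_n$ that are distinct modulo $2\pi$. If $I=1$, assume that the $\cos\Delta_k$ are distinct and different from $\pm1$. Assign to each $\Delta_k$ one of the following outcomes.
\begin{itemize}
\item[(a)] {\it Passage.} After every step, the state equals that of the linear system. In particular, $\phi_{\rm T}=1$.
\item[(b)] {\it Splitting.} For a freely chosen $p_k\in[0,1+I]$,
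\begin{align}
\phi_{\rm T}=p_k,\qquad \phi_{\rm R}=1+I-p_k .
\end{align}
\item[(c)] {\it Deflection.} All intensity moves ballistically away from the edge, and $\phi_{\rm T}=\phi_{\rm R}=0$.
\end{itemize}
Then there is one resonant drive with $J_j(t)\in\{0,c\}$ for which the initial state (\ref{eq:init}) produces the assigned outcome at every $\Delta_k$. Under this drive, either pulse launched alone agrees with its linear evolution after every step.

The choice $p_k=0$ is total reflection, while $p_k=1+I$ transfers the entire bulk pulse to the forward direction. Since $I$ is arbitrary, the controlling pulse may be as weak as desired. The extra condition at $I=1$ reflects exchange symmetry, which relates the collisions at $\pm\Delta$ and leaves both intensities unchanged at $\Delta=0,\pi$.

The mechanism is that the collision changes the intensities, and the intensity of a pulse decides in which steps it hops. For outcome (c), the two fragments hop in steps 2 and 3 and stay in steps 1 and 4. At $t=T$ they are at $(1,1)$ and $(2,0)$, and afterwards both advance by $(1,1)$ per period. They then always occupy the same sublattice and never meet again.

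Reflection is less direct. If the fragments hop only in steps 1 and 3, the rear one runs backward, but the front one runs forward. To reverse the front fragment as well, we split it and let one part collide again with the rear one. This creates a compact bound state that crawls backward by alternately fusing and splitting.

{\it Concrete drives.---}
We now give three drives that do not rely on the Lemma. The first two use kicks $J(t)=\theta\,\delta(t-t')$, i.e., the limit of short and strong couplings of area $\theta$.

{\it (i) A perfect switch.} Let $I=1$. In steps 2 and 3, apply one kick of area $\pi/2$. In steps 1 and 4, apply three kicks of areas $\pi/8,\pi/4,\pi/8$, separated by waiting times $t_0$ with $\gamma t_0=2\sqrt2\,\pi$. In these steps a pulse of unit intensity hops, while pulses of intensities $1/2$ and $3/2$ stay. At a phase $\Delta_*\in(-\arcsin\frac18,0)$, the collision produces exactly these two fragments, which gives outcome (c). Hence
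\begin{align}
\phi_{\rm T}(0)=1,\qquad \phi_{\rm T}(\Delta_*)=0 .
\end{align}

{\it (ii) A closed-form solution.} In every step, apply two kicks of area $\pi/4$ separated by a time $\tau$. Each link is then a balanced non-linear Mach-Zehnder interferometer, a known phase-sensitive amplifier \cite{Haus}. Its gate is
\begin{align}
G\begin{pmatrix}a\\b\end{pmatrix}
=-ie^{-i\gamma\tau N/2}
\begin{pmatrix}b\cos\eta-a\sin\eta\\ a\cos\eta+b\sin\eta\end{pmatrix},
\label{eq:mz}
\end{align}
with $\eta=\gamma\tau\,\mathrm{Im}(ab^*)$. Since $\eta=0$ for a lone pulse, pulses of {\it every} intensity follow the linear orbits without radiating. The entire scattering problem thus reduces to one application of Eq.~(\ref{eq:mz}). For an edge pulse of intensity $P$,
\begin{align}
\phi_{\rm T}&=\big|\sqrt P e^{i\Delta}\cos\eta+\sqrt I\sin\eta\big|^2,\nonumber\\
\eta&=\gamma\tau\sqrt{PI}\,\sin\Delta .
\label{eq:closed}
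\end{align}
For $P=I=1$, this becomes
\begin{align}
\phi_{\rm T}=1+\cos\Delta\,\sin(2\gamma\tau\sin\Delta).
\end{align}

Collisions can also be concatenated. Take $P=1$ and place $L$ circulating pulses of unit intensity at $(4m+1,0)$, $m=0,\dots,L-1$. For $0<|\gamma|\tau\leq1/2$ and suitable initial phases, the flux behind the last of them obeys
\begin{align}
\phi_{\rm T}\leq\big(1-\tfrac23|\gamma|\tau\big)^L ,
\label{eq:cascade}
\end{align}
although no site ever carries an intensity above 2. With repeated collisions, there is therefore no threshold: an arbitrarily weak non-linearity extinguishes the edge pulse exponentially.

{\it (iii) Constant hopping.} An exact switch also exists for the unshaped drive of Ref.~\cite{MB}, with four equal steps of length $\tau$ and hopping $c$. For every $\gamma>0$ and $I\in(0,1)$, there are $c$, $\tau$, and two phases with
\begin{align}
\phi_{\rm T}(\Delta_{\rm on})=1,\qquad \phi_{\rm T}(\Delta_{\rm off})=I .
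\label{eq:const}
\end{align}
At $\Delta_{\rm off}$, a pulse of unit intensity remains on the plaquette forever. As $I\to0$, the on-off ratio diverges and the distance of $c\tau$ from a resonant value is $O(I^{3/2})$. For small $I$, the linear system is thus in its anomalous topological phase.

{\it Honeycomb model.---}
Omitting step 4 and its links leaves a brick-wall lattice. This is a honeycomb lattice with a zigzag edge, whose three link directions are activated in turn \cite{Kitagawa}. It is the ideal resonant limit approximated in the cold-atom proposal of Ref.~\cite{MB}.

The edge orbit is unchanged. The bulk pulse now returns to $(1,0)$ after two periods, via $(0,0)$, $(0,1)$, $(1,1)$, $(2,1)$, and $(2,0)$. Both orbits use the link between $(1,0)$ and $(2,0)$, but in different periods, so they again collide only once. In the cascade, the edge pulse reaches $(4m,0)$ at $t=2mT$, when the $m$-th bulk pulse is back at $(4m+1,0)$. None of the fragments in outcomes (b) and (c) moves in step 4. The Theorem and the results (i)--(iii) therefore hold on the honeycomb lattice with the same proofs.

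{\it Conclusion.---}
We have shown that the relative phase of two pulses can select exactly between passage, deflection, and any amount of backscattering at a chiral edge. All drives in the Theorem share the same linear Floquet operator, and they propagate each incoming pulse in the same way from step to step. Neither the winding number nor the perfect transport of the separate pulses therefore restricts how a collision divides the intensity between the two directions.

We note that compact moving pulses and their collisions have been studied in one-dimensional non-linear quantum walks \cite{Walks}. Likewise, interacting fermions under step-wise driving reduce to cellular automata at special parameters \cite{Wampler}. There, the model dictates the collision rules, whereas here they are prescribed freely within Eq.~(\ref{eq:nls}).

Our results have limitations. The Theorem gives no bound on the driving period or the number of switchings, so a small $\gamma$ or $I$ must be paid for by a long drive. Except for drive (ii), the solutions require tuned intensities, and we do not claim long-time stability. Drive (iii) operates close to the self-trapping point, where high sensitivity is to be expected. Finding short and error-tolerant drives for total reflection is a natural next step toward an experiment.

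\appendix
\onecolumngrid
\section{Supplementary Material}
\twocolumngrid

\section{Proof of the Lemma}

We treat the $m$ vectors as an ensemble steered by one control, following the Lie-algebraic approach of Ref.~\cite{Ensembles}. That work establishes controllability for generic systems. Here it has to be verified for the specific, symmetric system (\ref{eq:dimer}). The use of a Kerr term to generate higher polynomials is familiar from Ref.~\cite{Lloyd}.

{\it State space.} Let $\mathcal M$ consist of all lists of regular, pairwise inequivalent vectors with the given intensities $N_k=|\xi_k|^2$, together with an area $\theta\in\mathbb R/2\pi\mathbb Z$ and a clock $t\in\mathbb R/\tau_*\mathbb Z$. It is obtained from a product of $m$ three-spheres and two circles by removing finitely many closed submanifolds of codimension two. Hence $\mathcal M$ is connected and has finite volume.

Equation~(\ref{eq:dimer}) for each vector, with $\dot\theta=J$ and $\dot t=1$, defines vector fields $V_0$ and $V_c$ for $J=0$ and $J=c$. Their flows are invertible and commute with the symmetries, so they preserve $\mathcal M$. They preserve its volume by Liouville's theorem.

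{\it Lie algebra.} The dimer Hamiltonian is $JX+\gamma Q/4$ with $Q=N^2+Z^2$. The Poisson brackets are $\{X,Y\}=2Z$ and cyclic permutations, and $N$ commutes with $X,Y,Z$. Let $\mathfrak g$ be the complex Lie algebra generated by $X$ and $Q$. Let $\mathfrak g'$ be the ideal spanned by brackets. Both are closed under complex conjugation. For $w=Y+iZ$ we have
\begin{align}
\{w,X\}=2iw,\qquad \{w,\bar w\}=-4iX,
\end{align}
and $|w|^2=N^2-X^2$. Using $4Z^2=2|w|^2-w^2-\bar w^2$, we find
\begin{align}
\{Q,X\}&=-i(w^2-\bar w^2),\nonumber\\
\{\{Q,X\},X\}&=4(w^2+\bar w^2).
\end{align}
Thus $w^2,\bar w^2\in\mathfrak g'$, and $\mathfrak g$ contains
\begin{align}
F_1&=Q+\tfrac14(w^2+\bar w^2)=\tfrac12(3N^2-X^2),\nonumber\\
F_2&=\tfrac{i}{16}\{w^2,\bar w^2\}=X(N^2-X^2).
\end{align}
For polynomials $F$ and $g$ in $(X,N^2)$,
\begin{align}
\{gw^2,F\}&=4i\,(\partial_XF)\,gw^2,\label{eq:br1}\\
\{w^2,gw^{2l}\}&=4i\,(\partial_Xg)\,w^{2l+2}.\label{eq:br2}
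\end{align}
By Eq.~(\ref{eq:br1}) with $F_1$ and $F_2$, the space of $g$ with $gw^2\in\mathfrak g'$ is closed under multiplication by $X$ and by $N^2-3X^2$. It contains 1, and hence every polynomial in $(X,N^2)$. Since $\partial_X$ is surjective on polynomials, Eq.~(\ref{eq:br2}) gives $gw^{2l}\in\mathfrak g'$ for all $g$ and all $l\geq1$ by induction. Therefore
\begin{align}
F_R=\mathrm{Re}\big[w^2R(X,N^2,w^2)\big]\in\mathfrak g'
\end{align}
for every complex polynomial $R$ in three variables.

{\it Rank condition.} Fix a point of $\mathcal M$. Regularity means $w_k\neq0$. Since exchange acts as $(X,w)\to(X,-w)$, inequivalence means that the points $(X_k,N_k^2,w_k^2)\in\mathbb C^3$ are distinct. The values and first derivatives of a polynomial can be prescribed freely at finitely many distinct points. Given $k$ and real $\lambda_0,\lambda_1,\lambda_2$, choose $R$ to agree to first order at the $k$-th point with
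\begin{align}
w_k^{-2}\big[i\lambda_0+\lambda_1(X-X_k)+\lambda_2(N^2-N_k^2)\big],
\end{align}
and to vanish together with its first derivatives at the other points. Then $\mathrm dF_R=0$ at the other points, while at the $k$-th
\begin{align}
\mathrm dF_R=-2\lambda_0\,\mathrm d\arg w+\lambda_1\,\mathrm dX+\lambda_2\,\mathrm dN^2 .
\end{align}
These three differentials are independent on $\mathbb C^2$ wherever $w\neq0$. The corresponding Hamiltonian vectors are independent and conserve $N$, so they span the tangent space of the $k$-th three-sphere.

The Hamiltonian fields of the $F_R$, acting on all $m$ vectors, are real linear combinations of iterated commutators of $V_0$ and $V_c$. Such commutators have no $\theta$ or $t$ component. The fields $V_0$ and $V_c$ themselves supply these two directions. Hence they generate a Lie algebra that spans every tangent space of $\mathcal M$.

{\it Reachability.} We use two standard consequences of this rank condition \cite{Control}. By the Chow-Rashevskii theorem, any two points of a connected manifold are joined by a finite concatenation of forward and backward flows. By Krener's theorem, the set reached from any point by forward flows alone has non-empty interior.

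Backward flows can be avoided by a volume argument going back to Lobry \cite{Lobry}. Let $U\neq\emptyset$ be the interior of the set reached forward from $(\xi_1,\dots,\xi_m,0,0)$. Any forward flow map $\Phi$ satisfies $\Phi(U)\subset U$, and both sets have the same finite volume. Thus $\Phi(U)$ is dense in $U$, and $\Phi(\overline U)=\overline U$. The closure $\overline U$ is then invariant under backward flows too, so $\overline U=\mathcal M$.

By Krener's theorem for $-V_0$ and $-V_c$, the points that can be steered forward to $(\xi'_1,\dots,\xi'_m,\pi/2,0)$ contain a non-empty open set. This set meets $U$. Concatenating the two controls proves the Lemma. \hfill$\square$

\section{Proof of the Theorem}

We list finitely many rules for each gate $G_j$, show that they give the assigned outcomes, and check the hypotheses of the Lemma. In this section $N=1+I$. The rules ``hop'' and ``stay'' include the phase, and mean $(a,0)\mapsto(0,-ia)$ and $(a,0)\mapsto(a,0)$. In all gates, the intensities 1 and $I$ hop. Each $\Delta_k$ adds further rules with its own auxiliary parameters, whose index $k$ we suppress.

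{\it Passage.} We require $G_1(e^{i\Delta_k},\sqrt I)=-i(\sqrt I,e^{i\Delta_k})$.

{\it Deflection.} Choose $f\in(0,N)$, set $r=N-f$, and require $G_1(e^{i\Delta_k},\sqrt I)=(\sqrt r,\sqrt f)$. The intensities $r$ and $f$ hop in $G_2,G_3$ and stay in $G_1,G_4$. This gives the trajectories described in the main text.

{\it Splitting with $p<N$.} Choose rational $\alpha,\beta>0$ with $\alpha+\beta<N-p$, and $f\in(\beta+p,N)$. Define the positive numbers
\begin{align}
r&=N-f,& v&=\beta+p,\nonumber\\
u&=f-v,& h&=N-p-\alpha-\beta .
\end{align}
The intensities $r,f,u,v,h,\alpha,\beta,\alpha+\beta$ stay in $G_2$ and $G_4$. The motion then takes place in the row $y=0$, where step 1 couples the sites $(2l,2l+1)$ and step 3 couples $(2l-1,2l)$.

We write $[\mu,\nu]\to[\mu',\nu']$ for the rule that maps the state present on a link, with left and right intensities $\mu$ and $\nu$, to $(\sqrt{\mu'},\sqrt{\nu'})$. Its input phases are fixed below. We require
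\begin{align}
G_1:\quad&[1,I]\to[r,f],\quad [r,u]\to[h,\alpha],\nonumber\\
&[v,0]\to[\beta,p],\nonumber\\
G_3:\quad&[f,0]\to[u,v],\quad r\text{ stays}.
\end{align}
In both $G_1$ and $G_3$, we further let $h$ and $p$ (if $p>0$) hop, let $\alpha$ and $\beta$ stay, and require
\begin{align}
[\alpha,\beta]\to[\alpha+\beta,0],\qquad [0,\alpha+\beta]\to[\alpha,\beta].
\label{eq:crawl}
\end{align}

\begin{table}[t]
\caption{Intensities on the edge sites $x=-2,\dots,4$ after the indicated period and step, for outcome (b).}
\label{tab:history}
\begin{ruledtabular}
\begin{tabular}{c|ccccccc}
period, step&$-2$&$-1$&$0$&$1$&$2$&$3$&$4$\\\hline
start& & &$1$&$I$& & & \\
1, 1& & &$r$&$f$& & & \\
1, 3& & &$r$&$u$&$v$& & \\
2, 1& & &$h$&$\alpha$&$\beta$&$p$& \\
2, 3& &$h$& &$\alpha+\beta$& & &$p$\\
3, 1&$h$& &$\alpha$&$\beta$& & & \\
3, 3& & &$\alpha$&$\beta$& & & \\
4, 1& & &$\alpha+\beta$& & & & \\
4, 3& &$\alpha$&$\beta$& & & & \\
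5, 1& &$\alpha$&$\beta$& & & &
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:history} shows the resulting evolution. The pulse $p$ follows the linear edge orbit and is idle in steps 2 and 4. The pulse $h$ moves left by two sites per period. In the last row, the pair $(\alpha,\beta)$ has regained its configuration from three periods earlier, shifted two sites to the left. It therefore keeps moving left, more slowly than $h$, and the three objects never meet again. By the continuity equation, $\phi_{\rm T}=p$ and $\phi_{\rm R}=h+\alpha+\beta=N-p$.

{\it Splitting with $p=N$.} The reflection $x\to1-x$ preserves the links of step 1 and those of step 3. We use $[1,I]\to[f,r]$ as the first rule, followed by the mirror image of the construction for $p=0$.

{\it Phases.} We construct $G_2$ and $G_4$ first, using $\tau_*=2\pi q/|\gamma|$, where $q$ is a common denominator of all $\alpha$ and $\beta$. Idle pulses of intensity $1$, $\alpha$, $\beta$, or $\alpha+\beta$ then acquire no phase. Hence the inputs in Eq.~(\ref{eq:crawl}) have non-negative amplitudes in every cycle. Moreover, each incoming pulse alone, and both together in case (a), reproduce the linear amplitudes.

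No site is idle in steps 1 and 3. The input phases of the remaining bracketed rules, each of which is used once, are therefore determined by $\Delta_k$, $\tau_2$, $\tau_4$, and the preceding rules. They are known before $G_1$ and $G_3$ are constructed.

{\it Hypotheses of the Lemma.} The quantities
\begin{align}
\alpha,\ \beta,\ \alpha+\beta,\ f,\ r,\ u,\ v,\ h,\ r+u
\end{align}
are non-constant, pairwise different affine functions of $(\alpha,\beta,f)$. The only exception is $v=\beta$ for $p=0$, in which case the rule for $v$ is just ``$\beta$ stays''. The parameters range over an open set. By avoiding finitely many hyperplanes, we can choose them rational and such that these quantities differ from one another, from those for other $k$, and from $1$, $I$, $N$, and all $p_l$. We choose $r$ and $f$ in case (c) in the same way. Identical rules, such as ``$p_k$ hops'' for $p_k=1$, are listed once.

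Every rule conserves the intensity. The inputs of the first collision are regular and pairwise inequivalent by the assumption on the $\Delta_k$, and the same holds for the outputs in case (a). All other vectors have unequal moduli and are thus regular.

Within one gate, two rules have the same total intensity in only two situations. The first is Eq.~(\ref{eq:crawl}), where the two inputs have different numbers of occupied sites, as do the two outputs. The second is the first collision. There, the unordered pairs $\{r,f\}$ differ for different $k$ and differ from $\{1,I\}$, so the outputs are inequivalent as well. The Lemma thus provides all the gates. \hfill$\square$

\section{Details on the kicked drives}

By Eq.~(\ref{eq:bloch}), a kick of area $\theta$ multiplies $w=Y+iZ$ by $e^{2i\theta}$. Waiting for a time $t$ multiplies $X+iY$ by $e^{i\gamma Zt}$.

{\it Drive (i).} A lone pulse starts at $w=iN$, and the first kick gives $w=Ne^{3\pi i/4}$. At $|Z|=N/\sqrt2$, a wait rotates $X+iY$ by $\pm2\pi N$. For $N=1$, both waits act trivially on the Bloch vector, and the pulse hops. For $N=1/2$ or $3/2$, each wait reverses $Y$. After the five successive operations, $\arg w$ then equals $3\pi/4$, $\pi/4$, $3\pi/4$, $\pi/4$, and $\pi/2$, so the pulse stays.

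The collision starts from $(X,Y,Z)=2(\cos\Delta,-\sin\Delta,0)$. At $\Delta=0$ this vector is stationary, so $Z_{\rm out}=0$ and $\phi_{\rm T}=1$. At $\Delta=-\arcsin\frac18$, the first kick gives $(\sqrt{63}/4,\sqrt2/8,\sqrt2/8)$. The first wait rotates $X+iY$ by $\pi/2$, and the second kick leads to $(-\sqrt2/8,-\sqrt2/8,\sqrt{63}/4)$. The second wait preserves $Z$ and leaves $|Y|\leq1/4$. The last kick therefore yields
\begin{align}
Z_{\rm out}=\frac{Y+Z}{\sqrt2}\geq\frac{\sqrt{63}-1}{4\sqrt2}>1 .
\end{align}
By continuity, $Z_{\rm out}=1$ at an intermediate phase $\Delta_*$. As the total intensity is 2, the fragments have intensities $3/2$ and $1/2$.

{\it Drive (ii).} The first kick maps $(a,b)$ to $(a-ib,b-ia)/\sqrt2$, with intensities $N/2\mp\mathrm{Im}(ab^*)$. Waiting multiplies the components by $e^{-i\gamma\tau N/2}e^{\pm i\eta}$. The second kick gives Eq.~(\ref{eq:mz}), whose second component continues along the edge. This proves Eq.~(\ref{eq:closed}).

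In the cascade, the bulk orbits share no link, and each meets the edge pulse once. Their initial phases can thus be chosen successively so that every collision has $\Delta=\frac{3\pi}{4}\,\mathrm{sgn}\,\gamma$. With $g=|\gamma|\tau\leq1/2$ and $\eta=g\sqrt{P/2}$, an incoming intensity $0<P\leq1$ becomes $P'$, where
\begin{align}
\frac{P'}{P}&=\cos^2\eta+\frac{\sin^2\eta}{P}-g\,\frac{\sin2\eta}{2\eta}\nonumber\\
&\leq1+\frac{g^2}{2}-g\Big(1-\frac{g^2}{3}\Big)\leq1-\frac{2g}{3}.
\end{align}
Iteration gives Eq.~(\ref{eq:cascade}).

\section{Details on constant hopping}

Set $s=2ct$ and $\kappa=\gamma/4c$. Equation~(\ref{eq:bloch}) conserves $E=X+\kappa Z^2$, and
\begin{align}
(\mathrm dZ/\mathrm ds)^2=N^2-Z^2-(E-\kappa Z^2)^2 .
\label{eq:quartic}
\end{align}
For a lone pulse with $\kappa N<1$, the solution is $Z=N\,\mathrm{cn}(s,\kappa N)$ with elliptic modulus $\kappa N$ \cite{Dimer}. The pulse hops if $c\tau$ is an odd multiple of the complete elliptic integral $K(\kappa N)$. The lowest multiple gives the edge soliton of Ref.~\cite{Chaurasia}.

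Choose an odd integer $n$ with $2/\sqrt I<n\leq2/\sqrt I+2$. The ratio $K(\kappa)/K(\kappa I)$ equals 1 at $\kappa=0$ and diverges as $\kappa\to1$. We can thus fix $\kappa\in(0,1)$, and then $c$ and $\tau$, such that
\begin{align}
c\tau=K(\kappa)=nK(\kappa I).
\end{align}
Both intensities 1 and $I$ now hop in every step, and $c\tau-n\pi/2=O(nI^2)=O(I^{3/2})$. From $\pi/\sqrt I<K(\kappa)\leq\pi/(2\sqrt{1-\kappa^2})$, we obtain $\kappa>1-I/4$ and hence $\kappa(1+I)>1$.

In the collision, $N=1+I$ and
\begin{align}
E(\Delta)=2\sqrt I\cos\Delta+\kappa(1-I)^2 .
\end{align}
We have $0<E(\pi/2)<1-I$, while
\begin{align}
E(0)-N=(1-\sqrt I)^2\big[\kappa(1+\sqrt I)^2-1\big]>0 .
\end{align}
So $E(\Delta_s)=N$ for some $\Delta_s\in(0,\pi/2)$, and $0<E<N$ on $(\Delta_s,\pi/2]$. On this interval, the right side of Eq.~(\ref{eq:quartic}) equals $\kappa^2(A^2-Z^2)(Z^2+B^2)$, with $0<A\leq N$, $B>0$, and
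\begin{align}
\kappa^2A^2B^2&=N^2-E^2,\nonumber\\
\kappa^2(A^2-B^2)&=2\kappa E-1 .
\end{align}
Thus $Z$ oscillates between $\pm A$ and obeys $Z(s+S)=-Z(s)$, where
\begin{align}
S=\int_{-A}^{A}\frac{\mathrm dZ}{\kappa\sqrt{(A^2-Z^2)(Z^2+B^2)}}
\leq\frac{\pi N}{\sqrt{N^2-E^2}} .
\end{align}
At $\Delta=\pi/2$, we have $N^2-E^2>4I$, so $S<\pi/\sqrt I<c\tau$. As $\Delta\to\Delta_s$, the inequality $2\kappa N>1$ implies $B\to0$ with $A$ bounded away from zero, so $S\to\infty$. By continuity, there are phases $\Delta_{\rm off}$ with $S=c\tau$ and $\Delta_{\rm on}$ with $S=2c\tau$.

The step has length $2c\tau$ in the variable $s$. At $\Delta_{\rm on}$ the two intensities are therefore exchanged, and at $\Delta_{\rm off}$ they return to their own sites. Afterwards both pulses follow the linear orbits, which proves Eq.~(\ref{eq:const}).

\end{document}
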